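\documentclass[oneside, a4paper, 10pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\cok}{\operatorname{cok}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calC}{\mathcal{C}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{\large\textbf{A SHORT PROOF OF THE JUNG--LEE THEOREM \\ ON THE COKERNELS OF $p$-ADIC MATRICES}}
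\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-12mm}

\begin{abstract}
Let $x_1, \dots, x_m$ be $p$-adic integers, no two of them congruent modulo $p$. For $m \le 4$, Jung and Lee classified the tuples $(\cok(A+px_iI))_{1 \le i \le m}$ that arise from square matrices $A$ over $\Z_p$. In this paper, we give a short, self-contained proof of their theorem. The necessary inequalities follow from two elementary rank estimates, with no induction on the size of the matrix. Every tuple satisfying them is built from two explicit polynomial matrices, of sizes one and two. We also observe that the extension of the theorem conjectured by Jung and Lee fails for every $m \ge 5$.
\end{abstract}

\section{Introduction} \label{Sec1}

By a theorem of Friedman and Washington \cite{FW89}, the cokernel of a large Haar random matrix $A_n \in \M_n(\Z_p)$ follows the Cohen--Lenstra distribution: for every finite abelian $p$-group $H$,
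$$
\lim_{n \rightarrow \infty} \PP(\cok(A_n) \cong H) = \frac{1}{|\Aut(H)|} \prod_{k=1}^{\infty} (1-p^{-k}).
$$
Wood \cite{Woo19} obtained the same limit for a wide class of random matrices with independent entries.

One can also attach several cokernels $\cok(P_1(A_n)), \dots, \cok(P_m(A_n))$ to a single matrix. Cheong and Huang \cite{CH21} conjectured that these are asymptotically independent when the $P_i \in \Z_p[t]$ are monic with distinct irreducible reductions modulo $p$. Lee \cite{Lee23} proved this, as did Cheong and Kaplan \cite{CK22} for degrees at most two, and Cheong and Yu \cite{CY23} extended it beyond the Haar measure. Independence is lost when the reductions coincide. Lee \cite{Lee24} found the limiting joint distribution of $\cok(A_n)$ and $\cok(A_n+pI)$. For a larger number of shifts, Jung and Lee \cite{JL24} asked which tuples of cokernels can occur at all.

\begin{definition}
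Let $X_m = (x_1, \dots, x_m)$ be a tuple of elements of $\Z_p$ that are pairwise incongruent modulo $p$. Then $\calC_{X_m}$ is the set of tuples of isomorphism classes
$$
(\cok(A+px_1I), \dots, \cok(A+px_mI)),
$$
where $A$ runs over the square matrices over $\Z_p$ of all sizes.
\end{definition}

For finitely generated $\Z_p$-modules $H_1, \dots, H_m$, put $s_i := \dim_{\F_p} H_i/pH_i$. Let $d_{r,i}$ be the multiplicity of $\Z/p^r\Z$ in a cyclic decomposition of $H_i$, and put $D_r := \sum_{i=1}^m d_{r,i}$. The main theorem of \cite{JL24} reads as follows.

\begin{theorem} \label{main}
(\cite[Theorem 1.8]{JL24}) Let $1 \le m \le 4$. A tuple $(H_1, \dots, H_m)$ of finitely generated $\Z_p$-modules belongs to $\calC_{X_m}$ if and only if $s_1 = \dots = s_m$ and the following conditions hold.
\begin{enumerate}
\item If $m=3$, then $2d_{1,i} \le D_1$ for all $i$.
\item If $m=4$, then $3d_{1,i} \le D_1$ and $d_{1,i} + 2(d_{1,j}+d_{2,j}) \le D_1+D_2$ for all $i$ and $j$.
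\end{enumerate}
\end{theorem}

Our purpose is to give a simpler proof of Theorem \ref{main}. The only earlier proof that we know is the original one, and its difficulty lies in the case $m=4$. There, necessity rests on a reduction procedure for matrix polynomials, proved by block matrix computations in five cases \cite[Lemma 3.5]{JL24}, and on three inductions on the size of the matrix \cite[Lemmas 3.3 and 3.6, Theorem 3.7]{JL24}. Sufficiency is obtained by finding generators of an auxiliary monoid.

We replace the reduction procedure and the inductions by a direct argument. As in \cite{JL24}, the numbers $d_{1,i}$ and $d_{2,i}$ can be read from the values of a matrix polynomial $Q_0+xQ_1+px^2Q_2$. The new step is to consider the common right kernel and the common left kernel of $Q_0$ and $Q_1$ modulo $p$. If $c$ is the sum of their codimensions, then for $m=4$ we show that
$$
2d_{1,j} + \max(0, \, 2d_{2,j}-D_2) \;\le\; c \;\le\; D_1 - d_{1,i} \qquad \text{for all } i, j.
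$$
Comparing the two ends gives exactly the inequalities of the theorem. The upper bound is a classical rank inequality of Marsaglia \cite{Mar64}. The lower bound holds because a quadratic polynomial is determined by three of its values.

Several elementary ingredients come from \cite{JL24}. Lemmas \ref{schur}, \ref{companion} and \ref{good} are versions of the opening computation of Section 2.1, Proposition 2.3(3) and Example 2.4 of that paper, and our treatment of $m \le 3$ is essentially the one given there. Our proof of sufficiency for $m=4$ is a shortened form of the zone theory of \cite[Section 3.3]{JL24}, in which one $2 \times 2$ matrix takes the place of the two families of matrices in \cite[Lemma 3.13]{JL24}. All of these ingredients, and Marsaglia's inequality, are proved below, so that nothing beyond linear algebra and the Smith normal form is assumed. The longer method of Jung and Lee also describes the possible tuples $(H_i/p^3H_i)_i$ for $m>4$ \cite[Theorem 3.14]{JL24}. That result is not part of Theorem \ref{main}, and we do not reprove it.

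Jung and Lee also proposed a description of $\calC_{X_m}$ for all $m$ \cite[Conjecture 1.9]{JL24}. For $m \ge 4$, the case $r=2$ of their conditions is
\begin{equation} \label{conj}
d_{1,i} + (m-2)(d_{1,j}+d_{2,j}) \le D_1+D_2 \qquad (1 \le i,j \le m).
\end{equation}
One of their own matrices shows that this condition is not necessary.

\begin{proposition} \label{counter}
For every $m \ge 5$ and every $X_m$, some element of $\calC_{X_m}$ violates (\ref{conj}).
\end{proposition}

Section \ref{Sub21} relates $\calC_{X_m}$ to matrix polynomials, and Section \ref{Sub22} settles the case $m \le 3$. The two rank estimates are in Section \ref{Sub31}. For $m=4$, we prove necessity in Section \ref{Sub32} and sufficiency in Section \ref{Sub33}. Section \ref{Sec4} contains the proof of Proposition \ref{counter}.

\section{Preliminaries} \label{Sec2}

We fix some notation.
\begin{itemize}
\item A bar denotes reduction modulo $p$. We set $p^{\infty} := 0$, an element of valuation $\infty$.

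\item The \textit{exponents} of the module $\prod_{k=1}^{s} \Z_p/p^{e_k}\Z_p$, where $e_k \in \{1, 2, \dots, \infty\}$, are $e_1, \dots, e_s$.

\item For a tuple $(H_1, \dots, H_m)$, we write $a_i := d_{1,i}$, $b_i := d_{2,i}$ and $\alpha := \max_i a_i$. Thus $H_i$ has $s_i$ exponents, of which $a_i$ are ones and $b_i$ are twos.

\item Products of tuples are taken componentwise. Block diagonal matrices show that $\calC_{X_m}$ is closed under finite products. The empty product comes from $A = (1)$.
\end{itemize}

\subsection{Matrix polynomials and tables} \label{Sub21}

\begin{lemma} \label{schur}
Let $(H_1, \dots, H_m) \in \calC_{X_m}$. Then the $s_i$ have a common value $s$, and there is a polynomial
$$
Q(x) = Q_0 + xQ_1 + px^2Q_2 \qquad (Q_0, Q_1, Q_2 \in \M_s(\Z_p))
$$
such that, for each $i$, the Smith normal form of $Q(x_i)$ has exactly $a_i$ entries $1$ and exactly $b_i$ entries $p$.
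\end{lemma}

\begin{proof}
Let $H_i \cong \cok(A+px_iI)$ with $A \in \M_n(\Z_p)$. Then $H_i/pH_i \cong \cok(\overline{A})$, so $s_i = s$ is independent of $i$. Choose $U, V \in \GL_n(\Z_p)$ such that $UAV$ has the form $\diag(pQ_0, I_{n-s})$, and write
$$
UV = \begin{pmatrix} Q_1 & B \\ C & E \end{pmatrix}, \qquad \text{so that} \qquad
U(A+pxI)V = \begin{pmatrix} p(Q_0+xQ_1) & pxB \\ pxC & I+pxE \end{pmatrix}.
$$
For $x \in \Z_p$, the block $I+pxE$ is invertible. Eliminating it shows that $\cok(A+pxI)$ is isomorphic to the cokernel of
$$
p(Q_0+xQ_1) - p^2x^2B(I+pxE)^{-1}C.
$$
With $Q_2 := -BC$, this matrix is congruent to $pQ(x)$ modulo $p^3$. Hence $\cok(pQ(x_i))$ and $H_i$ have isomorphic quotients modulo $p^3$, and the Smith normal form of $pQ(x_i)$ has exactly $a_i$ entries $p$ and $b_i$ entries $p^2$.
\end{proof}

In the other direction, every square matrix polynomial gives an element of $\calC_{X_m}$.

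\begin{lemma} \label{companion}
For every $F(t) \in \M_k(\Z_p[t])$, the tuple $(\cok F(px_1), \dots, \cok F(px_m))$ belongs to $\calC_{X_m}$.
\end{lemma}

\begin{proof}
Adding $t^d \prod_{i}(t-px_i) I_k$ to $F$ does not change the values $F(px_i)$. Taking $d$ large, we may assume that $F$ has positive degree and leading coefficient $I_k$. By division with remainder, $M := \Z_p[t]^k / F(t)\Z_p[t]^k$ is then a free $\Z_p$-module of rank $k \deg F$. If $A$ is a matrix of multiplication by $-t$ on $M$, then
$$
\cok(A+px_iI) \cong M/(t-px_i)M \cong \cok F(px_i)
$$
for each $i$.
\end{proof}

\begin{definition}
A \textit{column} is an element $e = (e_1, \dots, e_m)$ of $\{1, 2, \dots, \infty\}^m$, and $H(e)$ denotes the tuple $(\Z_p/p^{e_i}\Z_p)_{1 \le i \le m}$. A column with least entry $r$ is \textit{good} if at most $r$ of its entries exceed $r$.

If $s_1 = \dots = s_m = s$, a \textit{table} of $(H_1, \dots, H_m)$ is an $m \times s$ array whose $i$-th row lists the exponents of $H_i$ in some order.
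\end{definition}

A tuple is the product of the $H(e)$ over the columns $e$ of any of its tables. Note also that a column whose entries are all at least $m-1$ is good.

\begin{lemma} \label{good}
If $e$ is a good column, then $H(e) \in \calC_{X_m}$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{companion} with $k=1$. Let $r := \min_i e_i$. If $r = \infty$, take $F = 0$. Otherwise let $S := \{ i : e_i > r \}$ and take
$$
F(t) := p^{r-|S|} \prod_{i \in S} \left( t - px_i + p^{e_i-r+1} \right).
$$
At $t = px_l$, the factor indexed by $i$ has valuation $1$ if $i \ne l$, and valuation $e_l-r+1$ if $i = l$. Hence $F(px_l)$ has valuation $e_l$ for every $l$.
\end{proof}

\subsection{Proof of Theorem \ref{main} for \texorpdfstring{$m \le 3$}{m <= 3}} \label{Sub22}

The condition $s_1 = \dots = s_m$ is necessary by Lemma \ref{schur}. In the notation of that lemma, the matrix $\overline{Q(x_i)} = \overline{Q_0} + \overline{x_i}\,\overline{Q_1}$ has rank $a_i$. When $m=3$, each of these three matrices is a linear combination of the other two, so $a_i \le D_1 - a_i$.

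For sufficiency, it is enough by Lemma \ref{good} to find a table whose columns are all good. When $m \le 2$, every column is good. The next step applies to both $m=3$ and $m=4$. In these cases the hypotheses give $(m-1)\alpha \le D_1$, that is, $\sum_i (\alpha - a_i) \le \alpha$. So we can choose
\begin{equation} \label{gaps}
\text{pairwise disjoint sets } G_1, \dots, G_m \subset \{1, \dots, \alpha\} \text{ with } |G_i| = \alpha - a_i.
\end{equation}
Place the $a_i$ ones of row $i$ in the positions $\{1, \dots, \alpha\} \setminus G_i$. However the table is completed, each of the first $\alpha$ columns has at most one entry different from $1$, and is therefore good. All entries in the other columns are at least $2$, so for $m=3$ these columns are good as well. \qed

\section{Proof of Theorem \ref{main} for \texorpdfstring{$m=4$}{m = 4}} \label{Sec3}

In this section, codimensions are taken in $\F_p^s$.

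\subsection{Two rank estimates} \label{Sub31}

The first estimate is a symmetric form of Marsaglia's lower bound \cite{Mar64} for the rank of a sum.

\begin{lemma} \label{three}
If $P_1, P_2, P_3 \in \M_s(\F_p)$ and $P_1+P_2+P_3 = 0$, then
$$
\codim \bigcap_{k=1}^3 \ker P_k + \codim \bigcap_{k=1}^3 \ker P_k^T \le \sum_{k=1}^3 \rank P_k.
$$
\end{lemma}

\begin{proof}
Let $W := \im P_1 \oplus \im P_2 \oplus \im P_3$. Define $\varphi : \F_p^s \rightarrow W$ by $\varphi(v) = (P_1v, P_2v, P_3v)$, and let $\psi : W \rightarrow \F_p^s$ add the three components. The two codimensions are $\rank \varphi$ and $\rank \psi$. Since $\psi \varphi = 0$, their sum is at most $\dim W$.
\end{proof}

The second estimate concerns the usual Bockstein pairing between the two kernels of a matrix modulo $p$.

\begin{lemma} \label{pairing}
Suppose that the Smith normal form of $B \in \M_s(\Z_p)$ has exactly $a$ entries $1$ and exactly $b$ entries $p$. Let $K \subset \ker \overline{B}$ and $L \subset \ker \overline{B}^T$ be subspaces, and put $c := \codim K + \codim L$. Then
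$$
\gamma : L \times K \rightarrow \F_p, \qquad \gamma(\overline{w}, \overline{v}) := p^{-1} w^T B v \bmod p
$$
is a well-defined bilinear form, and
$$
0 \le b - \rank \gamma \le c - 2a.
$$
\end{lemma}

\begin{proof}
Both $Bv$ and $w^TB$ are divisible by $p$. So $w^TBv$ is divisible by $p$, and its class modulo $p^2$ does not depend on the lifts $v, w \in \Z_p^s$.

First let $K$ and $L$ be the full kernels, each of codimension $a$. After changing bases on the two sides, we may assume that $B = \diag(I_a, pB')$ is in Smith normal form. The matrix of $\gamma$ is then $\overline{B'}$, which has rank $b$. In suitable bases, passing to general $K$ and $L$ deletes a total of $c-2a$ rows and columns from the matrix of $\gamma$. Each deletion lowers the rank by $0$ or $1$.
\end{proof}

\subsection{Necessity of the conditions} \label{Sub32}

Let $(H_1, \dots, H_4) \in \calC_{X_4}$, and take $s$ and $Q(x)$ from Lemma \ref{schur}. Put
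$$
K := \ker \overline{Q_0} \cap \ker \overline{Q_1}, \qquad
L := \ker \overline{Q_0}^T \cap \ker \overline{Q_1}^T, \qquad
c := \codim K + \codim L.
$$
Fix $i$, and let $h, k, l$ be the other three indices. Since $Q(x) \equiv Q_0 + xQ_1 \pmod p$, we have
$$
(x_k-x_l)Q(x_h) + (x_l-x_h)Q(x_k) + (x_h-x_k)Q(x_l) \equiv 0 \pmod p.
$$
The reductions of the three summands have ranks $a_h, a_k, a_l$, and they span the same space of matrices as $\overline{Q_0}$ and $\overline{Q_1}$. Therefore Lemma \ref{three} gives
\begin{equation} \label{upper}
c \le D_1 - a_i.
\end{equation}

For each $j$, Lemma \ref{pairing} applies to $B = Q(x_j)$ with these same subspaces $K$ and $L$. Let $\gamma_j$ be the resulting form on $L \times K$. Together with (\ref{upper}), the lemma shows that
\begin{equation} \label{key}
0 \le b_j - \rank \gamma_j \le D_1 - a_i - 2a_j \qquad \text{for all } i, j.
\end{equation}
Taking $j=i$, we obtain $3a_i \le D_1$.

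The polynomial $Q$ has degree at most two, and the differences of the $x_l$ are units. By Lagrange interpolation, $Q(x_j)$ is a $\Z_p$-linear combination of the three values $Q(x_l)$ with $l \ne j$. Hence $\gamma_j$ is a linear combination of the other three forms, and
$$
\rank \gamma_j \le \sum_{l \ne j} \rank \gamma_l \le \sum_{l \ne j} b_l = D_2 - b_j.
$$
Substituting this into (\ref{key}) gives $a_i + 2(a_j+b_j) \le D_1+D_2$. \qed

\subsection{Sufficiency of the conditions} \label{Sub33}

For $m=4$, a tuple satisfying the conditions need not have a table with only good columns. The next lemma realizes the other columns that we will meet, each together with a partner.

\begin{lemma} \label{pair}
Let $1 \le j \le 4$. Let $u$ and $v$ be columns such that $u_i = 1$ for all $i \ne j$, and $v_j = \min_i v_i = 2$. Then $H(u) \times H(v) \in \calC_{X_4}$.
\end{lemma}

\begin{proof}
Put
$$
F(t) := \begin{pmatrix} t-px_j & p^{u_j} \\ p^2 & g(t) \end{pmatrix}, \qquad
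g(t) := \sum_{i \ne j} \frac{p^{u_j+1}+p^{v_i}}{x_i-x_j} \prod_{l \ne i,j} \frac{t-px_l}{p(x_i-x_l)}.
$$
Each product has two factors, and $p^2$ divides $p^{u_j+1}+p^{v_i}$. Hence $g \in \Z_p[t]$, and $p^2$ divides $g(px)$ for every $x \in \Z_p$. In particular, a column operation clears the lower right entry of $F(px_j)$, so $\cok F(px_j)$ has exponents $u_j$ and $2 = v_j$.

For $i \ne j$, all entries of $F(px_i)$ are divisible by $p$, the upper left entry has valuation $1$, and
$$
\det F(px_i) = p(p^{u_j+1}+p^{v_i}) - p^{u_j+2} = p^{v_i+1}.
$$
So $\cok F(px_i)$ has exponents $1 = u_i$ and $v_i$. Now apply Lemma \ref{companion}.
\end{proof}

Let $(H_1, \dots, H_4)$ satisfy the conditions of Theorem \ref{main}, and let $s$ be the common value of the $s_i$. Choose $j$ for which $N := a_j+b_j$ is largest. Then $\alpha \le N \le s$. We call the columns in positions $\alpha+1, \dots, N$ the \textit{middle} columns, and we fill in a table in four steps.
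\begin{enumerate}
\item Place the ones in the first $\alpha$ columns as in Section \ref{Sub22}, using the sets $G_i$ of (\ref{gaps}).

\item Place the $b_j$ twos of row $j$ in the $N - a_j$ free positions of that row among the first $N$ columns. Every middle column now has a two in row $j$.

\item The other three rows have $D_2-b_j$ twos in total. Place $\min(N-\alpha, \, D_2-b_j)$ of them in distinct middle columns, each in the row to which it belongs.

\item Place the remaining twos of each row in free positions among the first $N$ columns. There is room, because $a_i+b_i \le N$ for all $i$. Complete the rows with the exponents that are at least $3$.
\end{enumerate}

The first $\alpha$ columns are good. So are the last $s-N$ columns, whose entries are all at least $3$. Every middle column satisfies the hypothesis on $v$ in Lemma \ref{pair}, and it is good if it received a second two in Step 3. If all columns are good, we are done by Lemma \ref{good}. Otherwise, the number of columns that are not good is at most
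$$
N - \alpha - (D_2 - b_j).
$$
Among the first $\alpha$ columns, those in positions outside $\bigcup_{i \ne j} G_i$ satisfy the hypothesis on $u$ in Lemma \ref{pair}. Their number is
$$
\alpha - \sum_{i \ne j} (\alpha - a_i) = D_1 - a_j - 2\alpha.
$$
The second number minus the first is $D_1+D_2 - \alpha - 2(a_j+b_j)$, which is nonnegative by hypothesis. So each column $v$ that is not good can be given its own partner $u$. Lemma \ref{pair} applies to these pairs, and Lemma \ref{good} applies to all unpaired columns. Taking the product, we conclude that $(H_1, \dots, H_4) \in \calC_{X_4}$. The proof of Theorem \ref{main} is complete. \qed

\section{A counterexample for \texorpdfstring{$m \ge 5$}{m >= 5}} \label{Sec4}

After rescaling, the matrix below is the case $d=1$ of the matrix $P_2$ in the proof of \cite[Lemma 3.13]{JL24}. We add only the observation that it contradicts (\ref{conj}).

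\begin{proof}[Proof of Proposition \ref{counter}]
Apply Lemma \ref{companion} to
$$
F(t) := \begin{pmatrix} t-px_1 & p^2 \\ p^2 & 0 \end{pmatrix},
$$
and put $H_i := \cok F(px_i)$. Then $H_1 \cong (\Z/p^2\Z)^2$. For $i \ge 2$, the least valuation of an entry of $F(px_i)$ is $1$ and the determinant is $-p^4$, so $H_i \cong \Z/p\Z \times \Z/p^3\Z$. Thus $D_1 = m-1$ and $D_2 = 2$. For $(i,j) = (2,1)$, the inequality (\ref{conj}) reads $1 + 2(m-2) \le m+1$, which is false when $m \ge 5$.
\end{proof}

\begin{thebibliography}{Woo19}

\bibitem[CH21]{CH21}
G. Cheong and Y. Huang, Cohen--Lenstra distributions via random matrices over complete discrete valuation rings with finite residue fields, Illinois J. Math. 65 (2021), no. 2, 385--415.

\bibitem[CK22]{CK22}
G. Cheong and N. Kaplan, Generalizations of results of Friedman and Washington on cokernels of random $p$-adic matrices, J. Algebra 604 (2022), 636--663.

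\bibitem[CY23]{CY23}
G. Cheong and M. Yu, The distribution of the cokernel of a polynomial evaluated at a random integral matrix, arXiv:2303.09125.

\bibitem[FW89]{FW89}
E. Friedman and L. C. Washington, On the distribution of divisor class groups of curves over a finite field, in: Th\'eorie des nombres (Quebec, 1987), de Gruyter, Berlin, 1989, 227--239.

\bibitem[JL24]{JL24}
J. Jung and J. Lee, Joint distribution of the cokernels of random $p$-adic matrices II, Forum Math. 36 (2024), no. 4, 1119--1145. Statements are cited from the version arXiv:2304.03583.

\bibitem[Lee23]{Lee23}
J. Lee, Joint distribution of the cokernels of random $p$-adic matrices, Forum Math. 35 (2023); arXiv:2201.09572.

\bibitem[Lee24]{Lee24}
J. Lee, Mixed moments and the joint distribution of random groups, J. Algebra 641 (2024); arXiv:2210.04278.

\bibitem[Mar64]{Mar64}
G. Marsaglia, Bounds for the rank of the sum of two matrices, Mathematical Note, Boeing Scientific Research Laboratories, April 1964.

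\bibitem[Woo19]{Woo19}
M. M. Wood, Random integral matrices and the Cohen--Lenstra heuristics, Amer. J. Math. 141 (2019); arXiv:1504.04391.

\end{thebibliography}

\end{document}
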